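\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conditionN}{Condition (N)}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\RR{\mathcal{R}}
\def\S{\mathcal{S}}
\def\Y{\mathcal{Y}}
\def\cc{\mathsf{c}}
\def\ll{\mathbf{l}}
\def\ep{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Sharp Strichartz estimates for anharmonic oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}
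\begin{document}
\maketitle

\begin{abstract}
Let $H=-\Delta+|x|^m$ on $\R^d$, with $d\ge2$ and $m\ge4$ even. By results of Yajima--Zhang and Mizutani, $e^{-itH}$ satisfies the local-in-time $L^p_tL^q_x$ Strichartz estimates with a loss of $\frac1p(1-\frac2m)$ derivatives. We show that this exponent is optimal for $p=2$ and can be lowered whenever $2<p<\infty$. For $p\ge q$ we prove that the optimal exponent is $\frac{d-1}{dp}(1-\frac2m)$ for all but finitely many $m$, including $m=4,6,8,10$. The proof uses a decoupling along the invariant tori, stopped at a scale which depends on the distance to their caustics, and a count of lattice points in the joint spectrum of energy and angular momentum.
\end{abstract}

\section{Introduction}
Let $d\ge2$, let $m\ge4$ be an even integer, and consider the anharmonic oscillator
$$
H=-\Delta+|x|^m\quad\text{on }L^2(\R^d).
$$
We study the Strichartz estimates
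\begin{equation}\label{str}
\norm{e^{-itH}u_0}_{L^p([-1,1];L^q)}\le C\norm{u_0}_{\B^\gamma},\qquad
\norm{u_0}_{\B^\gamma}:=\norm{(1+H)^{\gamma/2}u_0}_{L^2},
\end{equation}
for \emph{admissible} pairs, that is,
$$
2\le p\le\infty,\quad 2\le q<\infty,\quad 2/p=d(1/2-1/q).
$$
Let $\gamma(p,q)$ be the infimum of the exponents $\gamma$ for which \eqref{str} holds, and put
$$
\theta=1-\frac2m,\qquad \theta_*=\min\Big\{\theta,\ \frac23\Big(1+\frac2m\Big)\Big\},\qquad q_0=\frac{2(d+2)}d.
$$
The best bound known to us is the following special case of results on general superquadratic potentials.

\begin{theorem}[Yajima--Zhang \cite{YZ}, Mizutani \cite{Mi}]\label{known}
For every admissible pair, \eqref{str} holds with $\gamma=\theta/p$.
\end{theorem}

The range $\gamma>\theta/p$ is in \cite{YZ} and the value $\gamma=\theta/p$ is in \cite{Mi}. A classical particle of energy $\lambda^2$ makes about $\lambda^\theta$ oscillations in unit time. The loss comes from adding up $\lambda^\theta$ lossless estimates, each valid for a fraction of a period. To find the true loss one has to follow solutions through polynomially many periods. Our main results are as follows.

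\begin{theorem}\label{main1}
There is an absolute constant $m_0$ such that, if $m\le10$ or $m\ge m_0$, then
$$
\gamma(p,q)=\frac{d-1}{d}\cdot\frac1p\Big(1-\frac2m\Big)
$$
for all $d\ge2$ and all admissible pairs with $p\ge q$.
\end{theorem}

\begin{theorem}\label{main2}
For all $d\ge2$, all even $m\ge4$ and all admissible pairs,
$$
\max\Big\{\frac{(d-1)\theta}{dp},\ \frac\theta p-\Big(\frac12-\frac1p\Big)\Big\}
\le\gamma(p,q)\le
\frac\theta p-\frac{\theta_*}2\min\Big\{\frac12-\frac1p,\ \frac12-\frac1q\Big\}.
$$
In particular, for $p<\infty$ the exponent in Theorem \ref{known} is optimal if and only if $p=2$.
\end{theorem}

\begin{corollary}
For $H=-\Delta+|x|^4$, the space-time $L^{q_0}$ estimate holds for $\gamma>\frac{d-1}{4(d+2)}$ and fails for $\gamma<\frac{d-1}{4(d+2)}$. In the plane the optimal $L^4$ loss is $1/16$, half of that in Theorem \ref{known}.
\end{corollary}

\begin{remark}
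For $m\ge12$ the proof of Theorem \ref{main1} uses a nondegeneracy property of the classical action, Condition (N) of Section \ref{action}. We verify it for large $m$ by a limiting argument, which gives no explicit $m_0$. We have not verified it for the finitely many remaining $m$.
\end{remark}

\begin{remark}
We do not determine $\gamma(p,q)$ for $2<p<q$, nor whether the infimum in Theorem \ref{main1} is attained. By Theorem \ref{main2}, the formula of Theorem \ref{main1} is false for $p$ near $2$. The obstruction comes from radial solutions, whose values at the origin are generalized Dirichlet polynomials. It is the analogue of Bourgain's example \cite{Bo} for Montgomery's conjecture.
\end{remark}

For at most quadratic potentials there is no loss, by Fujiwara's parametrix \cite{Fu}. The superquadratic case resembles that of compact manifolds, where Burq, G\'erard and Tzvetkov \cite{BGT} obtained the loss $1/p$. Sharp space-time estimates are known on flat tori \cite{BD} and on Zoll manifolds \cite{HS}. On a flat torus the invariant tori have no caustics, and on a Zoll manifold the spectrum clusters around a quadratic sequence. The operator $H$ has neither property.

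Our main tool is the decoupling theorem of Bourgain and Demeter \cite{BD}, in the modulation space form used by Schippa \cite{Sch}. The weighted iteration in Section \ref{dec} is inspired by the refined decoupling of \cite{GIOW} and the variable coefficient decoupling of \cite{BHS,ILX}. We do not use those theorems, since we need a stopping scale which varies in phase space.

\subsection{Notations}
We fix $0<\ep<1/20$. The parameter $h>0$ is sufficiently small, and
$$
K=h^{-\ep},\qquad M=K^\ep.
$$
The constants in $\lesssim$, $\approx$ and $O(\cdot)$ may depend on $d,m,\ep$. We write $A\lessapprox B$ if $A\lesssim K^CB$ with $C$ depending only on $d$ and $m$. A quantity is \emph{negligible} if it is $O(h^N)$ for every $N$. For $z=(x,\xi)\in\R^{2d}$ we set
$$
e(z)=|\xi|^2+|x|^m,\quad J(z)=x\wedge\xi,\quad X(z)=x\cdot\xi,\quad Y(z)=|\xi|^2-\tfrac m2|x|^m,
$$
and $dz=(2\pi h)^{-d}dxd\xi$. The Hamilton flow of $e$ is $\Phi_t$.

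\subsection{Strategy of the proof}
For $\lambda\ge1$ put
\begin{equation}\label{scale}
h=\lambda^{-1-2/m},\qquad T=\lambda^\theta=h^{-\frac{m-2}{m+2}},\qquad P=-h^2\Delta+|x|^m.
\end{equation}
The unitary dilation $u_0\mapsto f=\lambda^{d/m}u_0(\lambda^{2/m}\cdot)$ turns $H$ into $\lambda^2P$, and for admissible pairs
\begin{equation}\label{scale2}
\norm{e^{-itH}u_0}_{L^p([0,1];L^q)}=h^{1/p}\norm{e^{-itP/h}f}_{L^p([0,T];L^q)}.
\end{equation}
For $p=q=q_0$ and normalized $f$ of energy about $1$, Theorem \ref{known} bounds the $q_0$-th power of \eqref{scale2} by $T$. We improve this to $T^{1-1/d}$. That is the value given by a packet which travels along a circular orbit and is just long enough not to disperse before time $T$.

We expand the solution in wave packets of lifetime $s$, starting from $s$ close to $h$. Decoupling allows us to pass from $s$ to $Ks$ as long as packets with nearby positions and different momenta lie on different invariant tori. This fails when $s$ reaches the time to the nearest radial turning point, and there we stop. A stopped packet occupies a thin region in the joint spectrum of $P$ and the angular momentum. An $L^4$ estimate for exponential sums over that region gives the gain.

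Section \ref{prel} treats the joint spectrum and the exponential sums, and Section \ref{dec} the decoupling. The theorems are proved in Section \ref{proofs}. Condition (N) is verified for large $m$ in Appendix \ref{app}.

\section{Preliminaries}\label{prel}
\subsection{The action function}\label{action}
Put $k=m/2+1\ge3$, $\delta=k/(2k-2)\in(1/2,1)$ and
$$
Q(\sigma)=Q_{E,L}(\sigma)=E\sigma-\sigma^k-L^2.
$$
This polynomial describes the radial motion:
\begin{equation}\label{XY}
Q(|x|^2)=X(z)^2,\quad Q'(|x|^2)=Y(z)\qquad\text{if }(E,L)=(e(z),|J(z)|).
\end{equation}
Let $\D$ be the set of $E>0$, $L\ge0$ with $\max_{\sigma\ge0}Q\ge0$. It has the form $\{E>0,\ 0\le L\le L_*E^\delta\}$, and its upper boundary corresponds to circular orbits. On $\D$, $Q$ has roots $0\le a\le b$, and
\begin{equation}\label{fac}
Q(\sigma)=(\sigma-a)(b-\sigma)\Gamma(\sigma),\qquad \Gamma(\sigma)=\sum_{i+j+l=k-2}a^ib^j\sigma^l.
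\end{equation}
If $E\approx1$, then $b\approx1$ and $\Gamma\approx1$ for bounded $\sigma\ge0$. Define
$$
\A(E,L)=L+\frac1\pi\int_a^b\sqrt{Q(\sigma)}\,\frac{d\sigma}\sigma.
$$

\begin{lemma}\label{hess}
$\A$ extends analytically to a neighborhood of $\D$. On $\D$ we have $\partial_E\A>0$ and $\det\A''<0$. At points of $\D\cap\partial\D$, $\A''(w,w)\ne0$ for every $w\neq0$ tangent to the boundary.
\end{lemma}

The nondegeneracy amounts to the monotonicity of the apsidal angle \cite{Ca,Ro}. Since we also need it on the boundary, we include the argument, which rests on Schaaf's criterion \cite{Sc}.

\begin{proof}
We have $\A=\frac1{2\pi}\oint\sqrt Q\,d\sigma/\sigma$ along a contour around $[0,b]$, where the residue at $0$ accounts for the term $L$. This gives the extension. Moreover $2\pi\partial_E\A=\int_a^bQ^{-1/2}d\sigma>0$, which is understood as a limit if $a=b$.

Since $\A(E,L)=E^\delta\A(1,LE^{-\delta})$, we may take $E=1$. Write $Q=D-U$ with $U=\sigma^k-\sigma+L_*^2\ge0$ and $D=L_*^2-L^2$, and set $\Pi(D)=\int_a^bQ^{-1/2}d\sigma$. Then $\partial_L\partial_E\A=-L\Pi'/\pi$, and homogeneity gives
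\begin{equation}\label{hessian}
\A''=\frac{\Pi'(D)}{\pi\delta}(dL-\delta L\,dE)^2-\frac{(1-\delta)\Pi(D)}{2\pi}\,dE^2.
\end{equation}
The first square vanishes on the tangents to both boundary curves. So it remains to show $\Pi'>0$.

Let $\sigma(y)$ be the smooth increasing solution of $U(\sigma(y))=y^2$. Then
\begin{equation}\label{period}
\Pi(D)=\int_{-\pi/2}^{\pi/2}\sigma'(\sqrt D\sin\varphi)\,d\varphi,\qquad
\Pi'(D)=\frac12\int_{-\pi/2}^{\pi/2}\sigma'''(\sqrt D\sin\varphi)\cos^2\varphi\,d\varphi.
\end{equation}
From $\sigma'^2=4U/U'^2$ we get $\sigma'''=2\sigma'N/U'^4$, with $N=6UU''^2-3U'^2U''-2UU'U'''$. A computation gives
$$
\big(N(U'')^{-5/3}\big)'=\tfrac23UU'(U'')^{-8/3}\big(5U'''^2-3U''U''''\big).
$$
The last factor equals $k^2(k-1)^2(k-2)(2k-1)\sigma^{2k-6}>0$, and $N$ vanishes at the minimum of $U$. Hence $N/U'^4>0$ for all $\sigma>0$, including at that minimum.
\end{proof}

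\begin{conditionN}
For every $(E,L)\in\D$ and every root $c>0$ of $Q_{E,L}$, the numbers $\A''(w,w)$ and $\A'''(w,w,w)$, where $w=(2L,c)$, are not both zero.
\end{conditionN}

\subsection{Eigenvalues and eigenfunctions}
The eigenfunctions of $P$ are indexed by $j=(n,\ell)$, $n,\ell\ge0$. They have the form $|x|^{1-d/2}\psi_j(|x|^2)\Y(x/|x|)$, where $\Y$ belongs to the space $\mathcal H_\ell$ of spherical harmonics of degree $\ell$. We take $\psi_j$ real with $\int_0^\infty\psi_j^2d\sigma=2$. Let $E_j$ be the eigenvalue, and put
$$
L_j=h(\ell+d/2-1),\qquad Q_j=Q_{E_j,L_j}.
$$
In this subsection a dot stands for $\sigma\partial_\sigma$, and we drop the index $j$. Then $\psi$ is $\sigma^{L/2h}$ times an analytic function, and
\begin{equation}\label{ode}
4h^2\ddot\psi+Q\psi=0,\qquad 4h^2\int\dot\psi^2\frac{d\sigma}\sigma=\int Q\psi^2\frac{d\sigma}\sigma.
\end{equation}
In particular $(E_j,L_j)\in\D$. We let $\kappa_j=b-a>0$. For a smooth function $G$ set
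$$
Z_G=4h^2\big(G\dot\psi^2-\dot G\psi\dot\psi+\tfrac12\ddot G\psi^2\big)+GQ\psi^2.
$$
Differentiation gives
\begin{equation}\label{virial}
\dot Z_G=\big(2h^2\dddot G+2Q\dot G+\dot QG\big)\psi^2.
\end{equation}
In the next two lemmas $E_j$ lies in a fixed compact subset of $(0,\infty)$. The first is the Bohr--Sommerfeld rule with Langer's correction. We need it uniformly on the range from radial to circular orbits.

\begin{lemma}\label{BS}
We have $\A(E_j,L_j)=h(2n+\ell+d/2)+O(h^2)$, and $\kappa_j\gtrsim\sqrt h$.
\end{lemma}

\begin{proof}
Let $E(\tau)$ be the eigenvalue of index $j$ for the potential $(1-\tau)|x|^2+\tau|x|^m$. It is continuous on $[0,1]$ by min-max, and differentiable for $\tau>0$. Define $Q$ and $\A_\tau$ with $(1-\tau)\sigma^2+\tau\sigma^k$ in place of $\sigma^k$. Then \eqref{fac} holds with $1-\tau+\tau\Gamma$ in place of $\Gamma$. At $\tau=0$ the asserted formula is exact, since $\A_0=E/2$.

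Put $V(\sigma)=\sigma^{k-1}-\sigma$, and let $\bar V$ be its mean for the measure $Q^{-1/2}d\sigma$ on $[a,b]$. Since $E'(\tau)=\frac12\int V\psi^2d\sigma$,
\begin{equation}\label{deform}
\frac d{d\tau}\A_\tau(E(\tau),L_j)=\frac{\partial_E\A_\tau}2\int(V-\bar V)\psi^2d\sigma.
\end{equation}
We claim that this is $O(h^2)$ as long as $E(\tau)\approx1$. Take a fixed thin complex rectangle on which $Q$ has only the zeros $a,b$, and whose boundary is at distance $\gtrsim1$ from $[0,b]$. The function
$$
G(\sigma)=\frac1{2\sqrt{Q(\sigma)}}\int_a^\sigma(V-\bar V)Q^{-1/2}
$$
is holomorphic in the rectangle, because the integral from $a$ to $b$ vanishes. It solves $2QG'+Q'G=V-\bar V$. To bound $G$ on the boundary, integrate from $a$ to the left and then along the boundary. On the first segment $|V(\sigma)-\bar V|\lesssim b-\sigma$, so $G=O(1)$ on the boundary. By Cauchy's formula, the derivatives of $G$ are bounded near $[0,b]$.

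Now cut off $G$ at a distance $\gtrsim1$ to the right of $b$, where $\psi$ is negligible with any polynomial weight by Agmon's estimate. Integrate \eqref{virial} against $d\sigma/\sigma$. Since $Z_G\to0$ as $\sigma\to0$ and $\dddot G/\sigma=O(1)$, the claim follows.

Uniformly in $\tau$ and in the allowed bounded $L$, $\A_\tau$ tends to $0$ as $E\to0$ and to $\infty$ as $E\to\infty$. A continuity argument starting from $\tau=1$ therefore keeps $E(\tau)\approx1$ on $[0,1]$. Integrating \eqref{deform} proves the formula. Finally, $\kappa_j^2\approx\A-L_j=h(2n+1)+O(h^2)$ by \eqref{fac}.
\end{proof}

\begin{lemma}\label{L4}
We have $\int_0^\infty\psi_j^4\,d\sigma\lesssim\kappa_j^{-1}\log(1/h)$.
\end{lemma}

\begin{proof}
Fix a large constant $C_1$, and then a large constant $C_2$. Suppose first that $\kappa\le C_2\sqrt h$. Then $Q\lesssim h$ everywhere and $-Q\gtrsim1$ near $0$. By \eqref{ode}, $\int(h\dot\psi^2+\psi^2)d\sigma/\sigma\lesssim1$. Thus $\sup\psi^2\lesssim h^{-1/2}$, which suffices.

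Now let $\kappa>C_2\sqrt h$. On $(a,b)$ put $\varrho=\dist(\sigma,\{a,b\})/\sigma\le1$, so that $Q\approx\kappa\sigma\varrho$. Let $[\sigma_1,\sigma_2]$ be the maximal interval around $(a+b)/2$ on which $\varrho\sqrt Q\ge C_1h$. It omits only a small proportion of $[a,b]$. On this interval, for $G=Q^{-1/2}$,
$$
Z_G\approx h^2Q^{-1/2}\dot\psi^2+Q^{1/2}\psi^2,\qquad
|\dot Z_G|\lesssim\frac{h^2}{\varrho^3Q}Z_G,
$$
and
$$
\int_{\sigma_1}^{\sigma_2}\frac{h^2}{\varrho^3Q}\frac{d\sigma}\sigma\lesssim\sum_{i=1,2}\frac{h^2}{\varrho(\sigma_i)^2Q(\sigma_i)}\lesssim1.
$$
So all values of $Z_G$ there are comparable. On the middle third of $[a,b]$, Caccioppoli's inequality gives $h^2\int\dot\psi^2\lesssim\kappa^2$, hence $\int Z_G\lesssim\kappa$. Therefore $Z_G\lesssim1$ and $\psi^4\lesssim1/Q$ on $[\sigma_1,\sigma_2]$. This interval contributes $O(\kappa^{-1}\log(1/h))$.

Put $Q_1=Q(\sigma_1)$. By \eqref{virial} with $G=1$, the function
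$$
Z_1=4h^2\dot\psi^2+Q\psi^2=\int_0^\sigma Q'\psi^2
$$
increases on $(0,\sigma_1]$ to a value $O(Q_1^{1/2})$. Since $Q'\gtrsim\kappa$ there, $\int_0^{\sigma_1}\psi^2\lesssim Q_1^{1/2}/\kappa$. It is thus enough to show $|\psi|\lesssim Q_1^{-1/4}$ on $(0,\sigma_1]$. We know this at $\sigma_1$.

If $L>0$, then $\log(\sigma_1/a)\lesssim\varrho(\sigma_1)\approx hQ_1^{-1/2}$. This is clear if $\sigma_1\le2a$, and otherwise $\sigma_1\approx h^2\lesssim L^2\lesssim a$. As $|\dot\psi|\lesssim Q_1^{1/4}/h$ on $[a,\sigma_1]$, the bound holds on that interval. It extends to $(0,a)$, where $\psi^2$ is a convex function of $\log\sigma$ which tends to $0$. If $L=0$, then $\sigma_1\approx Q_1\approx h^2$. In this case \eqref{ode} gives $h^2|\dot\psi|\lesssim\int_0^\sigma|\psi|\lesssim(\sigma h)^{1/2}$, and the bound follows by integration. The interval $[\sigma_2,\infty)$ is treated like the case $L>0$.
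\end{proof}

\subsection{Exponential sums}
Let $\Sigma=\{j:\ 1/4\le E_j\le1\}$. From now on
$$
h^{-1/3}\le T\le h^{-1},\qquad W:=(hT)^{-1/2}\in[1,h^{-1/3}].
$$
Fix a Schwartz function $\chi\ge\mathbf 1_{[-1,1]}$ with $\hat\chi$ supported in $[-1,1]$. For $\S\subset\Sigma$, let $\C(\S)$ be the best constant in
\begin{equation}\label{defC}
\int_\R\int_0^{2\pi}\Big|\sum_{j\in\S}c_je^{i(\ell\varphi-tE_j/h)}\Big|^4d\varphi\,\chi(t/T)dt\le T\,\C(\S)\Big(\sum|c_j|^2\Big)^2.
\end{equation}
We estimate it by counting, in the manner of Zygmund \cite{Zy}.

\begin{lemma}\label{count}
Let $1\le B\lesssim h^{-1/2}$. Suppose that the points $(E_j,L_j)$, $j\in\S$, lie in a rectangle of length $O(\sqrt h)$ in the direction of a unit vector $w$ and of width $O(hB)$. Then $\C(\S)\lesssim BW$ in each of the following cases, the derivatives being taken at a point of the rectangle:
\begin{itemize}
\item[\rm(i)] $|\A''(w,w)|\gtrsim1$;
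\item[\rm(ii)] $B\ge h^{-1/3}$ and $BW\ge h^{-1/2}$;
\item[\rm(iii)] $B\ge h^{-1/3}$ and $|\A''(w,w)|+|\A'''(w,w,w)|\gtrsim1$.
\end{itemize}
\end{lemma}

\begin{proof}
Define $\E$ by $\E(\A(E,L),L)=E$, and let $\tilde w$ be the image of $w$ under the differential of $(E,L)\mapsto(\A,L)$. The graphs of $\A$ and $\E$ are the same surface. So $\E''$ is nondegenerate, and the hypotheses on $(\A,w)$ carry over to $(\E,\tilde w)$. Identify $j$ with $(2n+\ell,\ell)\in\Z^2$. By Lemma \ref{BS}, $\S$ lies in an $O(h^{-1/2})\times O(B)$ rectangle of direction $\tilde w$, and
\begin{equation}\label{Ej}
E_j=\E(y_j)+O(h^2),\qquad y_j=hj+h(d/2,d/2-1).
\end{equation}
After splitting $\S$ into $O(1)$ parts, its diameter is at most $ch^{-1/2}$ with $c$ small.

Expand \eqref{defC}. A quadruple contributes only if $\ell_1-\ell_2-\ell_3+\ell_4=0$ and $|E_{j_1}-E_{j_2}-E_{j_3}+E_{j_4}|\le h/T$. The same alternating sum of values of $\A$ is then $O(h/T+c^2h)$, so Lemma \ref{BS} forces $j_1-j_2-j_3+j_4=0$. Write the quadruple as $(j,j+u,j+v,j+u+v)$, with $|v|\le|u|$ by symmetry. By \eqref{Ej},
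\begin{equation}\label{Psi}
\Psi(v):=\int_0^1\!\!\int_0^1\E''(y_j+htu+ht'v)(u,v)\,dtdt'=O(W^2).
\end{equation}
Bound the product of the four coefficients by $|c_jc_{j+u}|^2+|c_{j+v}c_{j+u+v}|^2$. The two terms play symmetric roles. So it suffices to show that, for fixed $j$ and $u\ne0$, there are $O(BW)$ possible $v$.

For $|v|\lesssim h^{-1/2}$ we have
$$
\nabla\Psi=\E''(y_j)u+O(\sqrt h|u|),\qquad \nabla^2\Psi=h\E'''(y_j)(u,\cdot,\cdot)+O(h^{3/2}|u|).
$$
After relabeling the coordinates, $|\partial_2\Psi|\approx|u|$. The zero set of $\Psi$ is then a graph $v_2=\zeta(v_1)$, and \eqref{Psi} says that $|v_2-\zeta(v_1)|\lesssim W^2/|u|$. For $l\ge1$, the number of solutions with $|v|\le\min(l,|u|)$ is therefore
$$
\lesssim\min\{lW,\ l+W^2\}.
$$
With $l\approx h^{-1/2}$ this proves (ii), as $W\le B$. It also disposes of the $v$ with $|v|\le C_1B$, where $C_1$ is a large constant. For the remaining $v$, both $u$ and $v$ make an angle $O(1/C_1)$ with $\pm\tilde w$.

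In case (i) it follows that $|\Psi(v)|\gtrsim|u||v|$. Thus $|v|\lesssim W$, which leaves $O(BW)$ points.

In case (iii) we may assume, by (i), that $|\E''(\tilde w,\tilde w)|$ is small and $|\E'''(\tilde w,\tilde w,\tilde w)|\gtrsim1$. Then the graph of $\zeta$ is almost parallel to $\tilde w$, and $|\zeta''|\approx h$. On an interval of length $l$, van der Corput's second derivative test gives $|\sum e^{2\pi i\nu\zeta(v_1)}|\lesssim l(\nu h)^{1/2}+(\nu h)^{-1/2}$ for $\nu\ge1$. Using Fej\'er's kernel, we find that the number of lattice points within $\eta$ of the graph is
$$
\lesssim l\eta+l(h/\eta)^{1/2}+(\eta/h)^{1/2}.
$$
Take $l\approx|u|$ and $\eta\approx W^2/|u|+h^{1/3}$. Since $h^{-1/3}\le|u|\lesssim h^{-1/2}$, the result is $O(W^2+h^{-1/3}W)=O(BW)$.
\end{proof}

\subsection{A transform on the sphere}
The standard coherent state transform built from highest weight harmonics lets us use \eqref{defC} in all dimensions. Let $d\zeta$ be the $O(d)$-invariant probability measure on the set of $\zeta=\zeta_1+i\zeta_2$ with $\zeta_1,\zeta_2\in\R^d$ orthonormal. For $\Y\in\mathcal H_\ell$ put
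$$
S\Y(\zeta)=b_\ell\int_{S^{d-1}}\Y(\omega)(\omega\cdot\zeta)^\ell d\omega,\qquad
b_\ell^2=\frac{\dim\mathcal H_\ell}{\norm{(\omega_1+i\omega_2)^\ell}_{L^2}^2}.
$$
Then $S\Y(e^{i\varphi}\zeta)=e^{i\ell\varphi}S\Y(\zeta)$. By Schur's orthogonality relations, $S$ extends to an isometry from $L^2(S^{d-1})$ into $L^2(d\zeta)$. Set
$$
\norm{F}_{2,p}^2=\int\norm{F(e^{i\varphi}\zeta)}_{L^p_\varphi(0,2\pi)}^2d\zeta,
$$
and let $C(\omega,\varrho)$ be the cap with center $\omega$ and radius $\varrho$.

\begin{lemma}\label{sphere}
If $\Y$ is a sum of harmonics of degree $O(1/h)$ and $0<\varrho\le4$, then
$$
\int_{S^{d-1}}\norm{\Y}_{L^2(C(\omega,\varrho))}^4d\omega\lessapprox\varrho^d\norm{S\Y}_{2,4}^4.
$$
\end{lemma}

\begin{proof}
Take a smooth dyadic partition of unity $\sum_\nu\chi_\nu(\ell)=1$ and put $A_\nu=\chi_\nu(\ell)S^*$. Then $\Y=\sum_{\nu\lesssim1/h}A_\nu S\Y$. Since $A_\nu$ is bounded on $L^2$,
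$$
\int\norm{A_\nu F}^2_{L^2(C(\omega,\varrho))}d\omega\lesssim\varrho^{d-1}\norm{F}_{2,2}^2.
$$
By interpolation of mixed norms, it suffices to prove
\begin{equation}\label{cap}
\norm{A_\nu F}_{L^2(C(\omega,\varrho))}^2\lesssim K\varrho\norm{F}_{2,\infty}^2.
\end{equation}
The kernel of $A_\nu$ is $\sum_\ell\chi_\nu(\ell)b_\ell(\omega'\cdot\bar\zeta)^\ell$. For $\ell\ge1$, $b_\ell^2$ is a polynomial times a quotient of Gamma functions, so $b_\ell$ is a symbol in $\ell$. By summation by parts, the kernel is negligible where $|1-\omega'\cdot\bar\zeta|\ge K/\nu$.

In \eqref{cap} we may thus restrict $F$ to $\{|1-\omega\cdot\bar\zeta|\le\varrho+K/\nu\}$. This set meets each circle $\{e^{i\varphi}\zeta\}$ in measure $O(\varrho+K/\nu)$, which proves \eqref{cap} for $\varrho\ge1/\nu$. For $\varrho<1/\nu$ we use $\norm{A_\nu}_{L^2\to L^\infty}^2\lesssim\nu^{d-1}$ and obtain the constant $(\varrho\nu)^{d-1}K/\nu\le K\varrho$.
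\end{proof}

\section{Decoupling along the invariant tori}\label{dec}
Fix $f=\sum_{j\in\Sigma}f_j$ with $\norm{f}_{L^2}=1$, where $f_j$ is the component of index $j$. Let $u(t)=e^{-itP/h}f$.

\subsection{Wave packets and weights}
A \emph{scale} is a number $s=hK^i\le1$ with $i=1,2,\dots$. For a scale $s$ put
$$
\rho=\sqrt{hs},\qquad\alpha=\sqrt{h/s}\le K^{-1/2},\qquad
g^s_z(y)=(\pi\rho^2)^{-d/4}e^{i(y-x)\cdot\xi/h-|y-x|^2/2\rho^2},
$$
and $F_s(t,z)=|\ip{u(t)}{g_z^s}|$. Note that $\rho=s\alpha$. We recall that $v=\int\ip{v}{g_z^s}g_z^s\,dz$ for $v\in L^2$. On $\Omega=\{1/8\le e(z)\le2\}$ define the functions
$$
r=|x|+s,\qquad \kappa_s=|X|+|Y|+\alpha,\qquad X_s=|X|+r\alpha+s\kappa_s.
$$
Since $Y\approx1$ when $|x|$ is small, $X_s\lesssim r\kappa_s$. The quotient $X_s/\kappa_s$ measures the time to the nearest radial turning point.

Let $\hat J_{il}=-ih(x_i\partial_l-x_l\partial_i)$, $i<l$, be the angular momenta. Let $\hat L$ be the operator with eigenvalues $L_j$. The Weyl symbol of $\hat L^2$ is $|J|^2$ plus a constant multiple of $h^2$.

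\begin{lemma}\label{loc}
For $z\in\Omega$, each of the spectral projections onto
\begin{gather*}
|P-e(z)|\le M\alpha,\qquad |\hat J_{il}-J_{il}(z)|\le Mr\alpha,\qquad \big|\hat L-|J(z)|\big|\le Mr\alpha,\\
|Q_{P,\hat L}(|x|^2)-X(z)^2|\le Mr\alpha X_s
\end{gather*}
fixes $g_z^s$ up to a negligible error in $L^2$. For $z\notin\Omega$, $F_s(t,z)\le C_Nh^N(1+|z|)^{-N}$ for all $N$.
\end{lemma}

\begin{proof}
Let $A$ be a real polynomial of bounded degree with $|A(z')|\le\eta$ on the set $|x'-x|\le\rho$, $|\xi'-\xi|\le\alpha$. By translation and dilation, its Weyl quantization satisfies $\norm{(A^w)^Ng_z^s}\le C_N\eta^N$.

On this set $e$, $J$, $X$ and $|J|^2$ vary by $O(\alpha)$, $O(r\alpha)$, $O(r\alpha)$ and $O(r\alpha(|J|+r\alpha))$. Chebyshev's inequality gives the first three assertions. The fourth follows in the same way, because \eqref{XY} and Taylor's formula give
$$
Q_{e(z'),|J(z')|}(|x|^2)=X(z')^2+O(\kappa_sr\rho)=X(z)^2+O(r\alpha X_s).
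$$
For $z\notin\Omega$, $e$ varies by $O(\alpha(1+e(z))^{1-1/m})$, while $\dist(e(z),[1/4,1])\gtrsim1+e(z)$.
\end{proof}

We next record how the mass of $f$ is distributed among the invariant tori. For dyadic $\nu\in[h,1]$ and $\ll\in(\nu\Z)^{d(d-1)/2}$, put
$$
\mathsf P^\nu_\ll=\prod_{i<l}\mathbf 1_{[0,\nu)}(\hat J_{il}-\ll_{il}),
$$
with the factors in a fixed order. The factors need not commute with each other, but they commute with $P$ and $\hat L$. Summing over one index at a time gives $\sum_\ll\norm{\mathsf P_\ll^\nu v}^2=\norm{v}^2$. Hence the measure
$$
\mu=\sum_\nu\sum_{j,\ll}\norm{\mathsf P_\ll^\nu f_j}^2\,\delta_{(j,\ll)}
$$
has total mass $O(\log(1/h))$. We call $(j,\ll)$ \emph{$s$-close} to $z\in\Omega$ if
\begin{equation}\label{close}
|E_j-e(z)|\le M^3\alpha,\quad |\ll-J(z)|\le M^3r\alpha,\quad |Q_j(|x|^2)-X(z)^2|\le M^3r\alpha X_s.
\end{equation}
Our weight is
$$
\mu_s(z)=\alpha^d+\mu\{(j,\ll):\ (j,\ll)\text{ is $s$-close to }z\}.
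$$
Finally we split $\Omega$ into the set where we stop and the set where we continue:
$$
\F_s=\{z\in\Omega:\ X_s\le K^{m+2}s\kappa_s\},\qquad \G_s=\Omega\setminus\F_s.
$$
Since $X_s\lesssim r\kappa_s$,
\begin{equation}\label{small}
s\lesssim K^{-m-2}r\lesssim K^{-m-2}\quad\text{on }\G_s.
\end{equation}

\subsection{Classical mechanics}
Let $s'=Ks$, and let $\rho',\alpha'$ belong to the scale $s'$. A \emph{box} is a set
$$
\RR=\{|x-x_0|\le K\rho,\ |\xi-\xi_0|\le\alpha\},
$$
and $M\RR$ is its concentric dilate. The next lemma says that on $\G_s$ the weights can be summed over momenta.

\begin{lemma}\label{geom}
Suppose that $z\in\RR$ and $z_1=\Phi_\tau z\in\G_s$ for some $0\le\tau\le s'$. Let $\bar\mu(\xi')$ be the supremum of $\mu_{s'}(x',\xi')$ over the $x'$ with $(x',\xi')\in M\RR\cap\Omega$, and zero if there are none. Then
$$
(\alpha')^{-d}\int\bar\mu(\xi')d\xi'\lesssim M^{3d}\mu_s(z_1).
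$$
\end{lemma}

\begin{proof}
In this proof $r,\kappa_s,X_s$ are evaluated at $z_1$, and $z=(x,\xi)$. Along the flow,
$$
\frac d{dt}|x|^2=4X,\qquad \frac d{dt}X=2Y,\qquad \frac d{dt}Y=O(|X|).
$$
Between $z$ and $z_1$ we thus have $|X|+|Y|\lesssim\kappa_s$, and $X$ changes by $O(Ks\kappa_s)$. By the definition of $\G_s$ and \eqref{small},
\begin{equation}\label{flow}
|X(z)|+r\alpha\approx X_s,\qquad |x|\approx r,\qquad \big||x_1|^2-|x|^2\big|\lesssim KsX_s.
\end{equation}

Let $z'\in M\RR\cap\Omega$. Then $|x'-x|\lesssim MK\rho\le r\alpha'$ and $|\xi'-\xi|\lesssim M\alpha$. So $\tilde X:=|x\cdot\xi'|+r\alpha'$ satisfies
$$
K^2s\kappa_s\le\frac{X_s}{M\sqrt K}\lesssim\tilde X\lesssim MX_s.
$$
As $\kappa_{s'}(z')\lesssim M\kappa_s$ and $|x'|+s'\approx r$, it follows that $X_{s'}(z')\lesssim\tilde X$.

Suppose that $(j,\ll)$ is $s'$-close to $z'$. Then $|E_j-e(z)|\lesssim M\alpha$. By \eqref{XY}, $|Q_j'|\lesssim M\kappa_s$ between $|x|^2$ and $|x'|^2$, so
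$$
|Q_j(|x|^2)-Q_j(|x'|^2)|\lesssim M^2Kr\rho\kappa_s\lesssim r\alpha'\tilde X.
$$
We may therefore replace $x'$ by $x$ in \eqref{close}:
\begin{equation}\label{frozen}
|\ll-x\wedge\xi'|\lesssim M^3r\alpha',\qquad
|Q_j(|x|^2)-(x\cdot\xi')^2|\lesssim M^3r\alpha'(|x\cdot\xi'|+r\alpha').
\end{equation}
This has two consequences.

First, for given $(j,\ll)$, \eqref{frozen} determines $x\wedge\xi'$ and $|x\cdot\xi'|$ up to $O(M^3r\alpha')$. So $\xi'$ lies in a set of measure $O((M^3\alpha')^d)$.

Second, \eqref{frozen} and $|\xi'-\xi|\lesssim M\alpha$ give
$$
|\ll-J(z)|\lesssim Mr\alpha,\qquad |Q_j(|x|^2)-X(z)^2|\lesssim M^2r\alpha X_s.
$$
The flow preserves $e$ and $J$. By \eqref{XY},
\begin{equation}\label{resid}
Q_j(|x|^2)-X(z)^2=(E_j-e(z))|x|^2-(L_j^2-|J(z)|^2),
\end{equation}
and by \eqref{flow} this changes by $O(M\alpha KsX_s)=O(r\alpha X_s)$ from $z$ to $z_1$. Thus $(j,\ll)$ is $s$-close to $z_1$.

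Integrating these two facts against $\mu$ proves the lemma. The term $(\alpha')^d$ in $\mu_{s'}$ contributes only $O(M^d\alpha^d)$.
\end{proof}

\subsection{Induction on scales}
After a parabolic rescaling, \cite[Theorem 1.1]{BD} reads as follows. Let $R\ge1$, and for $n\in\Z^d$, $|n|\le R$, let $G_n$ be a function on $\R^{1+d}$ with Fourier support in $\{|\xi-n|\le C,\ |\tau+|\xi|^2|\le1\}$. Then for all $\eta>0$,
$$
\Big\|\sum G_n\Big\|_{L^{q_0}}\le C_\eta R^\eta\Big(\sum\norm{G_n}_{L^{q_0}}^2\Big)^{1/2}.
$$
Let $v=\sum v_n$ be a smooth decomposition into unit frequency cubes. We have $\norm{e^{it\Delta}v_n}_{L^{q_0}}\lesssim(1+|t|)^d\norm{v_n}_{L^{q_0}}$. Taking $G_n=\chi(t)e^{it\Delta}v_n$, we obtain as in \cite{Sch}
\begin{equation}\label{BD}
\norm{e^{it\Delta}v}_{L^{q_0}([0,1]\times\R^d)}\le C_\eta R^\eta\Big(\sum\norm{v_n}_{L^{q_0}}^2\Big)^{1/2}
\end{equation}
whenever $\hat v$ is supported in $|\xi|\le R$.

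\begin{lemma}\label{step}
Let $s\lesssim K^{-m-2}$ and let $\RR$ be a box meeting $\Omega$. For all $t$ and $N$,
$$
\int_0^{s'}\!\!\int_\RR F_s(t+\tau,\Phi_\tau z)^{q_0}dz\frac{d\tau}s
\le C_N\Big(M\norm{\mathbf 1_{M\RR}F_{s'}(t)}_{L^2_\xi L^{q_0}_x}^{q_0}+h^N\Big),
$$
where the norm is taken with the measures $d\xi/(\alpha')^d$ and $dx/(\rho')^d$.
\end{lemma}

\begin{proof}
We first remove the potential. Let $\mathsf T_z$ be the unitary phase space translation by $z$. For $0\le t'\le\tau$ consider
$$
\mathsf T_{\Phi_{t'}z}^{-1}e^{-i(t'-\tau)P/h}g^s_{\Phi_\tau z}.
$$
Up to a scalar phase, it solves the Schr\"odinger equation whose potential is $|\cdot|^m$ minus its first order Taylor polynomial, centered on the trajectory. In the variables $t'/s$ and $y/\rho$ the semiclassical parameter is $1$, and this potential is a polynomial of degree $m$ with coefficients $O(s^2)$.

Conjugation by the free evolution, for a time at most $K$, replaces $y$ by $y+O(K)\nabla$. Applied to the Gaussian, the $i$-th term of the Dyson expansion is thus a polynomial times the Gaussian, with coefficients $O((s^2K^{m+1})^i)=O(K^{-i})$. The $i$-th remainder obeys the same bound in $L^2$, because the exact propagator is unitary. Taking sufficiently many terms, we get
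\begin{equation}\label{dyson}
F_s(t+\tau,\Phi_\tau z)=|\ip{u(t)}{\mathsf T_ze^{-i\tau h\Delta}\phi_{\tau,z}}|+O(h^{N'}),
\end{equation}
with $N'$ as large as we wish. Here $\phi_{\tau,z}$ is $g_0^s$ times a polynomial in $y/\rho$ of bounded degree and bounded coefficients.

Now translate the center of $\RR$ to $0$, and measure lengths in units of $\rho'$ and times in units of $s'$. In effect $h=s'=1$, $s=1/K$ and $\RR=\{|x|,|\xi|\le\sqrt K\}$. Let $v$ be the function corresponding to $u(t)$. A monomial of degree $i$ in $(y,\nabla)$, applied to $\mathsf T_ze^{-i\tau\Delta}\phi_{\tau,z}$, has norm $O(K^{i/2})$. So with a negligible error we may replace $v$ in \eqref{dyson} by
$$
v^\sharp=\int_{M\RR}\ip{v}{g^1_{z'}}g_{z'}^1dz'.
$$
We have
$$
|\ip{v^\sharp}{\mathsf T_ze^{-i\tau\Delta}\phi_{\tau,z}}|\lesssim K^{d/4}\int|e^{i\tau\Delta}v^\sharp(y)|e^{-K|y-x-2\tau\xi|^2/4}dy.
$$
By Young's inequality in $x$, the integral to be estimated is, up to the errors above, at most a constant times
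$$
K^{1+d/2-dq_0/4}\norm{e^{i\tau\Delta}v^\sharp}_{L^{q_0}([0,1]\times\R^d)}^{q_0}.
$$
The exponent of $K$ is zero. The frequencies of $v^\sharp$ beyond $R=2M\sqrt K$ are negligible, and
$$
\norm{v_n^\sharp}_{L^{q_0}}\lesssim\int(1+|\xi-n|)^{-d-1}\norm{\mathbf 1_{M\RR}\ip{v}{g^1_{x,\xi}}}_{L^{q_0}_x}d\xi.
$$
The lemma follows from Schur's test and \eqref{BD}, with $\eta$ so small that $R^{\eta q_0}\le M$.
\end{proof}

\begin{proposition}\label{reduce}
We have
$$
h\int_0^T\norm{u(t)}_{L^{q_0}}^{q_0}dt\lessapprox1+\sum_s\int_{-T}^T\int_{\F_s}F_s^{q_0}\mu_s^{-2/d}dz\frac{dt}s.
$$
\end{proposition}

\begin{proof}
For $A\subset\Omega$ put $I_s(A)=\int_{-2s}^T\int_AF_s^{q_0}\mu_s^{-2/d}dz\,dt/s$. By Lemma \ref{loc} and $\mu_s\ge h^{d/2}$, the complement of $\Omega$ and errors $O(h^N)$ can be ignored throughout.

At the first scale $s=hK$, the inversion formula, Young's inequality in $x$ and H\"older's inequality in $\xi$ give $\norm{u(t)}_{L^{q_0}}^{q_0}\lessapprox h^{-2}\int_\Omega F_s^{q_0}dz+h^N$. Since $\mu_s\lessapprox1$, the left side of the proposition is $\lessapprox1+I_{hK}(\Omega)$.

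Suppose that $\G_s\ne\emptyset$. Averaging over a time shift and using Liouville's theorem,
$$
I_s(\G_s)\le\int_{-2s'}^T\frac{dt}{s'}\int_0^{s'}\frac{d\tau}s\int(\mathbf 1_{\G_s}\mu_s^{-2/d})(\Phi_\tau z)\,F_s(t+\tau,\Phi_\tau z)^{q_0}dz.
$$
Cover $\Omega$ by a lattice of boxes, whose dilates $M\RR$ have overlap $O(M^{2d})$. On a box which contributes, Lemma \ref{geom} bounds the weight by a constant times $M^6((\alpha')^{-d}\int\bar\mu)^{-2/d}$. Since $q_0/2-1=2/d$, H\"older's inequality in $\xi$ gives
$$
\norm{\mathbf 1_{M\RR\cap\Omega}F_{s'}}_{L^2_\xi L^{q_0}_x}^{q_0}\lesssim\Big((\alpha')^{-d}\int\bar\mu\Big)^{2/d}\int_{M\RR\cap\Omega}F_{s'}^{q_0}\mu_{s'}^{-2/d}dz.
$$
Together with Lemma \ref{step}, these bounds yield
$$
I_s(\Omega)\le I_s(\F_s)+CM^{2d+7}I_{Ks}(\Omega)+1.
$$
By \eqref{small}, $\G_s$ is empty after at most $1/\ep$ steps. The accumulated factor is at most $(CM^{2d+7})^{1/\ep}\lesssim K^{2d+7}$.
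\end{proof}

\section{Proof of main theorems}\label{proofs}
The upper bounds follow from the next semiclassical estimate.

\begin{theorem}\label{semi}
Let $h^{-1/3}\le T\le h^{-1}$, and assume that $T\le h^{-2/3}$ or that {\rm(N)} holds. Then for $f$ as in Section \ref{dec},
$$
h\int_0^T\norm{e^{-itP/h}f}_{L^{q_0}}^{q_0}dt\lessapprox T^{1-1/d}.
$$
\end{theorem}

We first describe the part of the spectrum seen by a stopped packet.

\begin{lemma}\label{cell}
Under the hypotheses of Theorem \ref{semi}, let $z\in\F_s$, and put $(E_0,L_0)=(e(z),|J(z)|)$. Suppose that all $j\in\S\subset\Sigma$ satisfy
\begin{equation}\label{cellcond}
|E_j-E_0|\lesssim M\alpha,\quad|L_j-L_0|\lesssim Mr\alpha,\quad|Q_j(|x|^2)-X^2|\lesssim Mr\alpha X_s.
\end{equation}
Then $\kappa_s\lessapprox\kappa_j$ for $j\in\S$, and $\C(\S)\lessapprox\kappa_sh^{-1}T^{-1/2}$.
\end{lemma}

\begin{proof}
For bounded $\sigma\ge0$ we have $Q_j'(\sigma)^2\lesssim\max Q_j-Q_j(\sigma)$, and $\max Q_j\lesssim\kappa_j^2$. At $\sigma=|x|^2$, \eqref{XY} and \eqref{cellcond} then give $\kappa_s^2\lesssim\kappa_j^2+M^2\alpha\kappa_s$. Thus either $\kappa_s\lesssim\kappa_j$, or $\kappa_s\lesssim M^2\alpha$. In the second case $Y$ is small, so $r\approx1$, and $\alpha\lesssim X_s\lessapprox s\alpha$. Hence $1\lessapprox s$ and $\kappa_s\lessapprox\sqrt h\lesssim\kappa_j$. This proves the first assertion.

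Put $c=|x|^2$ and $B=\kappa_s/\alpha$. Then $1\le B\lesssim h^{-1/2}$ and $hB=s\alpha\kappa_s$. Since $z\in\F_s$, \eqref{resid} and \eqref{cellcond} give
\begin{equation}\label{parab}
|c(E_j-E_0)-(L_j^2-L_0^2)|\lessapprox rhB,\qquad r\alpha^2\lessapprox hB.
\end{equation}
We shall cut $\S$ into $\lessapprox\alpha/\sqrt h$ slices $\S_i$, by placing either $E_j$ or $L_j$ in consecutive intervals of length $\sqrt h$. Four slices interact in \eqref{defC} only if $i_1-i_2-i_3+i_4=O(1)$. By the Cauchy--Schwarz inequality,
$$
\C(\S)\lessapprox\frac\alpha{\sqrt h}\max_i\C(\S_i).
$$
As $\alpha h^{-1/2}BW=\kappa_sh^{-1}T^{-1/2}$, it suffices to show $\C(\S_i)\lessapprox BW$. For this we cover each slice by $\lessapprox1$ rectangles to which Lemma \ref{count} applies. The hypotheses on $\A$ may be checked at $(E_0,L_0)$, because $M\alpha\to0$. Below, $c_1,c_2,c_3$ are small constants chosen in this order.

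\emph{Case 1: $|x|<c_1$.} Here $\kappa_s\approx|\xi|\approx1$ and $L_0\le2c_1$. We slice in $E$. If $r\le K^{m+3}s$, then $|L_j-L_0|\lessapprox hB$, and we take $w=(1,0)$. Otherwise $|X|\lesssim r/K$, so $L_0\approx|x|\approx r$. Then \eqref{parab} gives
$$
\Big|L_j-L_0-\frac c{2L_0}(E_j-E_0)\Big|\lessapprox hB,
$$
and we take $w$ parallel to $(2L_0,c)$. In both cases $w=(1,0)+O(c_1)$. By Lemma \ref{hess} at $L=0$, case (i) of Lemma \ref{count} applies.

\emph{Case 2: $|x|\ge c_1$.} We slice in $L$. By \eqref{parab}, the points lie within $\lessapprox hB$ of a line with direction $w$ parallel to $(2L_0,c)$.

If $X=Y=0$, the orbit is circular and $w$ is tangent to the upper boundary of $\D$. By Lemma \ref{hess} and compactness, (i) applies whenever $|X|+|Y|\le c_2$.

Suppose that $|X|+|Y|>c_2$. Then $\kappa_s\approx1$ and $\alpha\lessapprox s=h/\alpha^2$, so $h^{-1/3}\lessapprox B$. We may enlarge $B$ so that $B\ge h^{-1/3}$. If $T\le h^{-2/3}$, then $W\ge h^{-1/6}$ and (ii) applies. Otherwise (N) holds. Since $c$ is a root of $Q_{E_0,L_0}$ when $X=0$, compactness shows that (iii) applies for $|X|\le c_3$. For $|X|>c_3$ we have $1\lessapprox s$, so we may enlarge $B$ to be at least $h^{-1/2}$ and use (ii).
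\end{proof}

\begin{proof}[Proof of Theorem \ref{semi}]
We have $F_s^{q_0}\mu_s^{-2/d}=(F_s^2)^{1-2/d}(F_s^4/\mu_s)^{2/d}$. By Proposition \ref{reduce} and H\"older's inequality, it suffices to prove, for each scale,
\begin{equation}\label{goal}
\int_{-T}^T\int_{\F_s}F_s^2\,dz\frac{dt}s\lessapprox T,\qquad
\int_{-T}^T\int_{\F_s}\frac{F_s^4}{\mu_s}\,dz\frac{dt}s\lessapprox T^{1/2}.
\end{equation}
At a logarithmic cost, we replace $\F_s$ by a subset $\F$ on which $r\in(r_*/2,r_*]$ and $X_s\in(X_*/2,X_*]$. Let $\nu$ be dyadic with $Mr_*\alpha\le\nu<2Mr_*\alpha$. We omit negligible errors below.

\textbf{Decomposition into cells.} Fix a radius $r_0>0$. Partition $\Sigma$ into sets $\S$ according to the integer parts of
$$
E_j/(M\alpha),\qquad L_j/\nu,\qquad Q_j(r_0^2)/(\nu X_*).
$$
A \emph{cell} is a pair $\cc=(\S,\ll)$. Put $f_{\cc,j}=\mathsf P_\ll^\nu f_j$ for $j\in\S$, $f_\cc=\sum_{j\in\S}f_{\cc,j}$, and $u_\cc=e^{-itP/h}f_\cc$.

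For $z\in\F$ with $|x|=r_0$, write $\cc\sim z$ if each interval defining $\cc$ equals or adjoins the one containing the corresponding value $e(z)$, $|J(z)|$, $X(z)^2$ or $J_{il}(z)$. There are $O(1)$ such cells. The sum of their $u_\cc$ is a product of spectral projections applied to $u$, and by Lemma \ref{loc} each projection fixes $g_z^s$. These cells satisfy \eqref{cellcond}, and their pairs $(j,\ll)$ are $s$-close to $z$. So $\mu_s(z)\ge\norm{f_\cc}^2$, and
\begin{equation}\label{split}
F_s^2\lesssim\sum_{\cc\sim z}|\ip{u_\cc}{g_z^s}|^2,\qquad
\frac{F_s^4}{\mu_s}\lesssim\sum_{\cc\sim z,\ f_\cc\neq0}\frac{|\ip{u_\cc}{g_z^s}|^4}{\norm{f_\cc}^2}.
\end{equation}
Call $\cc$, and each $j\in\S$, \emph{active at $r_0$} if $\cc\sim z$ for some $z\in\F$ with $|x|=r_0$.

\textbf{Estimates for one cell.} Let $\mathsf m(t,x)=\int_{|y-x|\le M\rho}|u_\cc(t,y)|^2dy$. By Plancherel's theorem and the Cauchy--Schwarz inequality,
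\begin{equation}\label{mass}
h^{-d}\int|\ip{u_\cc}{g_z^s}|^{2i}d\xi\lesssim\rho^{-d}\mathsf m(t,x)^i,\qquad i=1,2.
\end{equation}
Write $u_\cc(t,y)=|y|^{1-d/2}v(t,|y|^2,y/|y|)$, where
$$
v(t,\sigma)=\sum_{j\in\S}e^{-itE_j/h}\psi_j(\sigma)\Y_j,\qquad \norm{\Y_j}_{L^2}=\norm{f_{\cc,j}}.
$$
Put $r_1=r_0+M\rho$, $\varrho=4M\rho/r_1$ and $I(r_0)=\{\sigma:|\sqrt\sigma-r_0|\le M\rho\}$. Then $|I(r_0)|\lessapprox\rho r_1$, and
$$
\mathsf m(t,r_0\omega)\le\int_{I(r_0)}\norm{v(t,\sigma)}_{L^2(C(\omega,\varrho))}^2d\sigma.
$$
We integrate this inequality and its square over the sphere $|x|=r_0$. For the square we use the Cauchy--Schwarz inequality in $\sigma$ and Lemma \ref{sphere}. The results are
$$
\rho^{-d}\int_{|x|=r_0}\mathsf m\lessapprox\frac1\rho\int_{I(r_0)}\norm{v}_{L^2(S^{d-1})}^2d\sigma,\qquad
\rho^{-d}\int_{|x|=r_0}\mathsf m^2\lessapprox\rho\int_{I(r_0)}\norm{Sv}_{2,4}^4d\sigma.
$$
For fixed $\ell$, the numbers $E_j/h$ are separated by $\gtrsim1$, by Lemma \ref{BS}. Hence
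$$
\int_{-T}^T\norm{v}_{L^2(S^{d-1})}^2dt\lesssim T\sum_j\norm{f_{\cc,j}}^2\psi_j^2.
$$
Next apply Minkowski's inequality in $\zeta$, and \eqref{defC} with $c_j=\psi_j(\sigma)S\Y_j(\zeta)$. This gives
$$
\int_{-T}^T\norm{Sv}_{2,4}^4dt\le T\C(\S)\Big(\sum_j\norm{f_{\cc,j}}^2\psi_j^2\Big)^2
\le T\C(\S)\norm{f_\cc}^2\sum_j\norm{f_{\cc,j}}^2\psi_j^4.
$$

\textbf{Summation.} Insert these bounds in \eqref{split} and \eqref{mass}, sum over the active cells, and integrate in $r_0$. For each $j$ we have $\sum_\cc\norm{f_{\cc,j}}^2\le\norm{f_j}^2$. Each $\sigma$ belongs to $I(r_0)$ for a set of $r_0$ of measure at most $2M\rho$. Since $\rho^2=hs$, Lemmas \ref{cell} and \ref{L4} show that the second integral in \eqref{goal} is
$$
\lessapprox Th\sum_j\norm{f_j}^2\frac{\kappa_j}{h\sqrt T}\int\psi_j^4d\sigma\lessapprox\sqrt T.
$$
The first integral is
$$
\lessapprox\frac Ts\sum_j\norm{f_j}^2\int_{I_j}\psi_j^2d\sigma,
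$$
where $I_j$ is the union of the $I(r_0)$ over the radii at which $j$ is active. At such a radius, the definition of $\F_s$ and Lemma \ref{cell} give $r\alpha\le X_s\lessapprox s\kappa_j$. Hence $|Q_j(r_0^2)|\lessapprox s^2\kappa_j^2$ and $|I(r_0)|\lessapprox r\rho\lessapprox s^2\kappa_j$. By \eqref{fac}, $I_j$ lies within $\lessapprox s^2\kappa_j$ of the two roots of $Q_j$. Lemma \ref{L4} now gives $\int_{I_j}\psi_j^2\lessapprox(|I_j|/\kappa_j)^{1/2}\lessapprox s$. This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
\textbf{Upper bounds.} Decompose $u_0$ according to $\lambda^2/4<H\le\lambda^2$ with $\lambda$ dyadic. Bounded $\lambda$ contribute finitely many eigenfunctions. For large $\lambda$ we use \eqref{scale} and \eqref{scale2}. Note that $h^{-1/3}\le T\le h^{-1}$, and that $T\le h^{-2/3}$ exactly when $m\le10$.

Apply Theorem \ref{semi} on intervals of length $\lambda^{\theta_*}=\min(T,h^{-2/3})$, and sum over $\lambda$ by the triangle inequality. Since $\ep$ is arbitrary,
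$$
\gamma(q_0,q_0)\le\frac\theta{q_0}-\frac{\theta_*}{dq_0}=\frac\theta{q_0}-\frac{\theta_*}2\Big(\frac12-\frac1{q_0}\Big).
$$
If (N) holds, we may replace $\theta_*$ by $\theta$. By Proposition \ref{large} this is the case for $m\ge m_0$. Interpolation with the $L^\infty L^2$ bound gives the upper bounds for $p\ge q$. For $p<q$ we interpolate with Theorem \ref{known} at $p=2$, or at $p\downarrow2$ if $d=2$.

\textbf{Packets on a circular orbit.} Let $h,T$ be as in \eqref{scale}, so that $W=\lambda^{2/m}$ and $hT\to0$. Let $c>0$ be small and $\ell_0=\lfloor1/h\rfloor$. For $|\ell-\ell_0|\le cW$, let $\phi_\ell$ be the normalized positive multiple of
$$
|x|^{1-d/2}\psi_{(0,\ell)}(|x|^2)\big((x_1+ix_2)/|x|\big)^\ell,
$$
with the radial ground state $\psi_{(0,\ell)}$ taken positive. Its eigenvalue is $\approx1$, by \eqref{ode} and a trial function. We have $\phi_\ell=|\phi_\ell|e^{i\ell\varphi}$ with $\varphi=\arg(x_1+ix_2)$.

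By the proof of Lemma \ref{BS}, $\kappa\approx\sqrt h$. Then \eqref{fac} and \eqref{ode} give $\int(\sigma-b)^2\psi^2d\sigma/\sigma\lesssim h$, and the proof of Lemma \ref{L4} gives $\sup\psi^2\lesssim h^{-1/2}$. Moreover $b$ varies by $O(\sqrt h)$ over our range of $\ell$. So each $\phi_\ell$ has half of its mass in a common $O(\sqrt h)$-neighborhood $\mathcal T$ of a circle, and $\norm{\phi_\ell}_{L^\infty}\lesssim h^{-(d-1)/4}$. Hence $\norm{\phi_\ell}_{L^1(\mathcal T)}\gtrsim h^{(d-1)/4}$.

Let $f=\sum\phi_\ell$, so that $\norm{f}_{L^2}\approx W^{1/2}$. By \eqref{Ej}, $E_{(0,\ell)}/h$ is an affine function of $\ell$, of slope $\omega_0$ say, up to $O(h+c^2/T)$. Therefore
$$
|e^{-itP/h}f|\ge\tfrac12\sum|\phi_\ell|\qquad\text{for }0\le t\le T,\quad|\varphi-\omega_0t|\le1/W.
$$
By H\"older's inequality on this part of $\mathcal T$,
$$
\norm{e^{-itP/h}f}_{L^q}\gtrsim\big(Wh^{-(d-1)/2}\big)^{1/2-1/q}\norm{f}_{L^2}.
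$$
Thus \eqref{scale2} is $\gtrsim T^{(d-1)/(dp)}\norm{f}_{L^2}$, while $\norm{u_0}_{\B^\gamma}\approx\lambda^\gamma\norm{f}_{L^2}$. So $\gamma(p,q)\ge(d-1)\theta/(dp)$.

\textbf{Radial solutions.} Let $\phi=h^{-d/2}\phi_0(x/h)$, where $\phi_0$ is a normalized radial Schwartz function with Fourier support in $1\le|\xi|\le2$. Then $\ip{P\phi}{\phi}\lesssim1$ and $|\ip{\phi}{v}|\le\norm{P^{1/2}v}$ for all $v$. So half of the mass of $\phi$ lies on radial eigenfunctions with $E_j\approx1$, of which there are $O(1/h)$. The projection $f$ of $\phi$ onto some block of at most $cW$ consecutive ones therefore has $\norm{f}^2\gtrsim hW$.

By \eqref{Ej}, on this block $E_j/h$ is an affine function of $n$, of slope $\omega_1\approx1$, up to $O(h+c^2/T)$. Hence $|\ip{e^{-itP/h}f}{\phi}|\ge\norm{f}^2/2$ for those $t\in[0,T]$ with $\dist(\omega_1t,2\pi\Z)\le1/W$. These times have measure $\approx T/W$. Since $\norm{\phi}_{L^{q'}}\approx h^{2/p}$, \eqref{scale2} is
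$$
\gtrsim T^{1/p}(hW)^{1/2-1/p}\norm{f}=\lambda^{\theta/p-(1/2-1/p)}\norm{f}.
$$
This gives the second lower bound.
\end{proof}

\appendix
\section{The case of large exponents}\label{app}

\begin{proposition}\label{large}
Condition {\rm(N)} holds for all sufficiently large $m$.
\end{proposition}

\begin{proof}
By scaling we may take $E=1$. We use the notation of the proof of Lemma \ref{hess} and assume $k>4$. Let $c>0$ be a root of $Q$ such that $\A''(w,w)=0$ for $w=(2L,c)$. Put $v=c^{k-1}$, so that $L^2=c(1-v)$ and $U'(c)=kv-1$. By \eqref{hessian},
$$
2cU'(c)^2\Pi'(D)=k(k-2)(1-v)\Pi(D).
$$
In particular $D>0$. The function $\sigma'(y)/|y|=2/|U'(\sigma(y))|$ decreases with $|y|$. By \eqref{period}, $\Pi(D)/\sqrt D$ decreases too, that is, $2D\Pi'\le\Pi$. Also $U'(c)^2\le2D\max U''$, the maximum being taken between $c$ and the minimum point $c_0$ of $U$. Hence
$$
k(k-2)(1-v)\le2c\max U''.
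$$
If $c<c_0$, then $v<1/k$ and $c\max U''\le k-1$, which contradicts $k>4$. So $c>c_0$ and $c\max U''=k(k-1)v$. This gives $v\ge(k-2)/(3k-4)\ge1/4$. Consequently
\begin{equation}\label{range}
L^2\le3/4,\qquad 4^{-1/(k-1)}\le c\le1.
\end{equation}

We claim that, as $k\to\infty$,
$$
\int_0^1(\sigma-\sigma^k-y)_+^{-1/2}d\sigma\to2\sqrt{1-y}\quad\text{in }C^\infty([0,3/4]).
$$
Split the integral by a smooth partition of unity in $\eta=\sigma-\sigma^k$. The part with $\eta\ge0.8$ is nonsingular, and dominated convergence applies. In the part with $\eta\le0.9$, take $\eta-y$ as the variable of integration. The two inverse branches satisfy $a'(\eta)=1/(1-ka^{k-1})$ and $b'(\eta)=1/(1-k(1-\eta/b))$. So $a(\eta)\to\eta$ and $b(\eta)\to1$ in $C^\infty([0,0.9])$, and the claim follows.

By \eqref{hessian} and homogeneity, the second and third derivatives of $\A$ converge, uniformly on $\{E=1,\ L^2\le3/4\}$, to those of
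$$
\A_\infty=\frac2\pi\Big(\sqrt{E-L^2}+L\arcsin\frac L{\sqrt E}\Big).
$$
For $E=1$ and $w=(2L,1)$ one computes
$$
\A_\infty''(w,w)=\frac2\pi\sqrt{1-L^2}\,(1-2L^2),\qquad
\A_\infty'''(w,w,w)=\frac4\pi L\sqrt{1-L^2}\,(4L^2-1).
$$
These have no common zero with $L^2\le3/4$. In view of \eqref{range}, (N) holds for large $k$.
\end{proof}

\end{document}
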